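\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=cyan,linkcolor=teal]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Hff}{{\rm Hff}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Uniformization of hypertransverse groups]{Uniformization of hyperconvex and geometrically finite hypertransverse groups}
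\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a torsion-free hyperbolic group has a hyperconvex representation in $\PSL(d,\C)$ if and only if it is isomorphic to a convex-cocompact Kleinian group. More generally, every torsion-free, geometrically finite, hypertransverse subgroup of $\PSL(d,\C)$ is isomorphic to a geometrically finite Kleinian group. If the limit set is connected, torsion is allowed and the uniformization is induced by a quasi-conformal map of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Discrete subgroups of $\PSL(2,\C)$, or \emph{Kleinian groups}, can be studied through their conformal dynamics on $\CP$. The best understood are the geometrically finite groups, and among these the convex-cocompact groups, which have no parabolic elements. The counterparts of these three classes in $\PSL(d,\C)$ are the transverse, the relatively Anosov and the Anosov subgroups.

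The limit set $\Lambda$ of such a subgroup lies in a flag manifold, where the action is far from conformal. Pozzetti--Sambarino--Wienhard \cite{PSW} found a condition on triples of limit points, \emph{hyperconvexity}, that restores some conformality for Anosov groups. Canary--Zhang--Zimmer \cite{CZZ1} imposed this condition on transverse groups and called the resulting groups \emph{hypertransverse} (Definition \ref{d.hyp}). For these groups every $z\in\Lambda$ determines a projective line $\Sigma_z$ and an injective map $\xi_z:\Lambda\to\Sigma_z$, the \emph{tangent projection}.

Farre--Pozzetti--Viaggi \cite[Theorem A]{FPV} used these maps to prove that a hyperconvex group is \emph{virtually} isomorphic to a convex-cocompact Kleinian group, that is, isomorphic after passing to finite index subgroups and to quotients by finite normal subgroups. They asked for restrictions on hypertransverse groups. Our first result removes the word ``virtually'' and answers their question for geometrically finite (that is, relatively Anosov) groups.

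\begin{thmA}\label{t.A}
A torsion-free, geometrically finite, $k$-hypertransverse subgroup of $\PSL(d,\C)$ is isomorphic to a geometrically finite Kleinian group, by an isomorphism that matches the parabolic elements.

In particular, a torsion-free hyperbolic group has a hyperconvex representation if and only if it is isomorphic to a convex-cocompact Kleinian group.
\end{thmA}

By Selberg's lemma, groups with torsion satisfy the conclusion on a subgroup of finite index.

A proof of Cannon's conjecture was recently announced \cite{OAI}. Together with work of Ha\"issinsky \cite{Ha}, it would give the virtual statement of \cite{FPV} from the planarity of $\Lambda$. Planarity cannot give Theorem \ref{t.A}. Kapovich--Kleiner \cite{KK} found torsion-free hyperbolic groups with planar boundary that are not Kleinian, and in the relative case planarity does not even imply the virtual statement, see Hruska--Walsh \cite{HW}. We use neither \cite{OAI} nor \cite{Ha}.

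Theorem \ref{t.A} is deduced from a uniformization of the action itself.

\begin{thmA}\label{t.B}
Let $\G<\PSL(d,\C)$ be geometrically finite and $k$-hypertransverse, with connected limit set $\Lambda$. There are a homomorphism $\kappa:\G\to\PSL(2,\C)$ with finite kernel and geometrically finite Kleinian image, a $\kappa$-equivariant homeomorphism $\zeta$ from $\Lambda$ to the limit set of $\kappa(\G)$, and a constant $K$, such that for every $z\in\Lambda$
\[
\xi_z=f_z\circ\zeta\quad\text{for a $K$-quasi-conformal homeomorphism }f_z:\CP\to\Sigma_z.
\]
\end{thmA}

A quasi-conformal uniformization was obtained in \cite{FPV} for Anosov groups whose limit set is a sphere, a circle or a Sierpinski carpet. We follow the outline of that proof: the tangent projections are uniformly quasi-M\"obius equivalent, a theorem of Markovic \cite{Mar} extends the action to the complementary discs, and Sullivan's theorem \cite{Sul} makes it conformal. There are two new ingredients. The first is an analysis of the cusps (\S\ref{s.cusps}), which replaces cocompactness on triples. The second is an extension theorem for quasi-M\"obius isotopies of planar continua (\S\ref{s.ext}). It applies because moving $z$ along a path in $\Lambda$ moves $\xi_z$ by an isotopy, and it does not need the complementary discs to be quasi-discs.

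Theorem \ref{t.A} fails in the presence of torsion, and its virtual version fails without a finiteness assumption.

\begin{thmA}\label{t.C}
There are $4$-hypertransverse groups $\G_1<\G_2<\PSL(5,\C)$ with the following properties. The group $\G_1$ is Anosov, has no non-trivial finite normal subgroup, and is not isomorphic to a Kleinian group. The group $\G_2$ is infinitely generated and is not virtually isomorphic to a Kleinian group.
\end{thmA}

\medskip
The second theorem of \cite{FPV} concerns the size of the limit set $\Lambda^{d-k}\subset\Gr_{d-k}(\C^d)$. Canary--Zhang--Zimmer \cite{CZZ3} sharpened it: in the Anosov case the Hausdorff dimension is less than $2$, unless the limit set is a complex curve and the group is virtually a uniform lattice. We extend this to groups with cusps. Call a parabolic point $p$ \emph{regular} if its stabilizer acts on $\Sigma_p$ as a discrete group. All parabolic points are regular when $\Lambda$ is connected (Proposition \ref{p.cusp}).

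\begin{thmA}\label{t.D}
Let $\G<\PSL(d,\C)$ be geometrically finite and $k$-hypertransverse, with regular parabolic points. Then
\[
\Hff(\Lambda^{d-k})<2,
\]
unless $\Lambda^{d-k}$ is a smooth rational curve and the quotient of $\G$ by a finite normal subgroup is isomorphic to a lattice in $\PSL(2,\C)$.
\end{thmA}

We leave two questions open. We do not know whether a finitely generated, torsion-free hypertransverse group that is not geometrically finite must be isomorphic to a Kleinian group. We also do not know whether irregular parabolic points exist; Theorem \ref{t.A} covers them if they do.

\section{The tangent projection}\label{s.tangent}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. For $d=2$ the theorems are classical, so let $V=\C^d$ with $d\ge3$, and fix a Hermitian product on $V$.

\subsection{Transverse groups}
Fix $1\le k\le d-1$, and let $\theta$ consist of those of $k-1,k,k+1,d-k-1,d-k,d-k+1$ that lie in $[1,d-1]$. For a flag $x$ of type $\theta$, we write $x^j$ for its subspace of dimension $j$, with $x^0=0$ and $x^d=V$. Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values.

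A sequence $\g_n$ in $\PSL(d,\C)$ \emph{diverges} if $\sigma_j(\g_n)/\sigma_{j+1}(\g_n)\to\infty$ for all $j\in\theta$. A subsequence then has an \emph{attracting flag} $a$ and a \emph{repelling flag} $b$. This means that for $j\in\theta$ we have $\g_nW\to a^j$, locally uniformly on the subspaces $W\in\Gr_j(V)$ transverse to $b^{d-j}$, and that the same holds for $\g_n^{-1}$ with $a,b$ exchanged. Conversely, a sequence that shrinks an open set of flags to a flag $a$ diverges with attracting flag $a$. See \cite[\S2]{CZZ1}.

\begin{dfn}[Transverse group]
A group $\G<\PSL(d,\C)$ is \emph{transverse} if every sequence of distinct elements diverges, and the set $\Lambda$ of attracting flags of such sequences consists of pairwise transverse flags. We always assume that $\Lambda$ has at least three points.
\end{dfn}

A transverse group acts on $\Lambda$ as a minimal convergence group. It is \emph{geometrically finite}, or \emph{relatively Anosov}, if it is finitely generated and every point of $\Lambda$ is conical or bounded parabolic. It is then relatively hyperbolic with Bowditch boundary $\Lambda$. It is \emph{Anosov} if every point is conical. See \cite{CZZ2,CZZ3}. If $\G$ is geometrically finite and $\Lambda$ is connected, then $\Lambda$ is locally connected \cite{DH}, hence path connected.

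Let $p$ be a parabolic point with stabilizer $P$. A sequence of tuples in $\Lambda$ \emph{spreads at $p$} if, for each compact set $Q\subset\Lambda\setminus p$ and all large $n$, no $P$-translate of $Q$ contains two entries of the $n$-th tuple. The next lemma is standard.

\begin{lem}\label{l.triples}
Let $\G$ be geometrically finite and let $t_n$ be triples of distinct points of $\Lambda$. After passing to a subsequence, there are $\g_n\in\G$ for which one of the following holds.
\begin{enumerate}[\rm(a)]
\item The triples $\g_n^{-1}t_n$ converge to a triple of distinct points.
\item The triples $\g_n^{-1}t_n$ spread at a parabolic point $p$, and $\g_n$ either is constant or diverges with repelling flag different from $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The group acts properly on a proper hyperbolic geodesic space with boundary $\Lambda$, and cocompactly on the complement of an invariant family of disjoint horoballs, which has finitely many orbits \cite{Bow}. Fix $o$ in this complement. If the centers of the ideal triangles $t_n$ stay near $\G o$, we get (a). Otherwise we can translate the centers deeper and deeper into one horoball, based at a point $p$. A geodesic with both endpoints in a $P$-translate of $Q$ enters this horoball only to bounded depth, so the translated triples spread at $p$.

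We may still multiply $\g_n$ on the right by elements of $P$. Each point of $\G o$ is uniformly close to a geodesic issuing from $p$. So we can arrange that $\g_n^{-1}o$ is close to a geodesic from $p$ to a fixed compact subset of $\Lambda\setminus p$. These points lie outside the horoball, so they do not accumulate at $p$.
\end{proof}

\subsection{Hypertransversality and tangent projections}
For $z\in\Lambda$ let $\Sigma_z=\P(z^{k+1}/z^{k-1})$, and define $\xi_z:\Lambda\to\Sigma_z$ by
\[
\xi_z(x)=[x^{d-k}\cap z^{k+1}]\quad\text{for }x\ne z,\qquad\xi_z(z)=[z^k].
\]

\begin{dfn}[$k$-hypertransverse]\label{d.hyp}
A transverse group is \emph{$k$-hypertransverse} if $\xi_z$ is injective for every $z\in\Lambda$.
\end{dfn}

A representation of a non-elementary hyperbolic group is $k$-hyperconvex in the sense of \cite{FPV} when it has finite kernel and its image is Anosov and $k$-hypertransverse. For $k=d-1$ we recover the $(1,1,2)$-hypertransverse groups of \cite{CZZ1}.

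The lines $\Sigma_z$ form a bundle $\mathcal B\to\Lambda$. Each $\g\in\G$ induces M\"obius maps $\Sigma_z\to\Sigma_{\g z}$ with $\g\xi_z(x)=\xi_{\g z}(\g x)$. The map $(z,x)\mapsto\xi_z(x)\in\mathcal B$ is continuous off the diagonal. Continuity on the diagonal is not part of the definition.

\subsection{Wedge products}
As in \cite[\S2.4]{FPV}, we can reduce to $k=d-1$. Let $m=d-k$. The first ratio of singular values of $\wedge^m\g$ is the $m$-th ratio of $\g$, and the second is the smaller of the neighboring ratios. The limit flags of $\wedge^m\G$ consist of the line $\wedge^mx^m$, the plane $\wedge^{m-1}x^{m-1}\wedge x^{m+1}$, and the annihilators of the analogous line and plane in $\wedge^kV$. They are pairwise transverse. The plane $\wedge^{k-1}z^{k-1}\wedge z^{k+1}$ is a copy of $z^{k+1}/z^{k-1}$, on which $\wedge^mx^m$ induces a linear form with kernel $\xi_z(x)$. So $\G$ and $\wedge^m\G$ have the same tangent projections, and $\Lambda^{d-k}$ is identified with the projective limit set of $\wedge^m\G$ by the Pl\"ucker embedding.

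From now on $k=d-1$. Thus $\Sigma_z=\P(V/z^{d-2})$, the points $\xi_z(x)$ and $\xi_z(z)$ are the hyperplanes $x^1+z^{d-2}$ and $z^{d-1}$, and
\begin{equation}\label{e.hyp}
x^1+y^1+z^{d-2}=V\qquad\text{for all distinct }x,y,z\in\Lambda.
\end{equation}
We put $\varrho(g)=\sigma_2(g)/\sigma_1(g)=\|\wedge^2g\|/\|g\|^2$. Except in \S\ref{s.ext} and \S\ref{ss.examples}, $\G$ denotes a geometrically finite hypertransverse group.

\section{Cusps}\label{s.cusps}

Fix a parabolic point $p$ with stabilizer $P$. Identify $\Sigma_p\setminus\xi_p(p)$ with $\C$, and let $\tau:\Lambda\setminus p\to\C$ be the restriction of $\xi_p$. This map is continuous, injective, and equivariant for an affine action of $P$. We set $\tau(p)=\infty$. This section proves the following.

\begin{prop}\label{p.cusp}\leavevmode
\begin{enumerate}[\rm(1)]
\item The group $P$ is virtually $\Z$ or $\Z^2$. If it is torsion-free, it is $\Z$ or $\Z^2$.
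\item If $\Lambda$ is connected, then $p$ is regular.
\item If $p$ is regular, then $\tau$ is proper, and there are $e_1\in p^1$ and $e_2\in p^2\setminus p^1$ with
\begin{equation}\label{e.exp}
y^1=\big[e_1+\tau(y)^{-1}e_2+O(|\tau(y)|^{-2})\big]\qquad\text{as }y\to p.
\end{equation}
\end{enumerate}
\end{prop}

\subsection{Jordan blocks}
The kernel of $P\to\Aff(\C)$ fixes $\Lambda$ pointwise, so it is finite. The group $P$ is finitely generated and virtually nilpotent \cite{ZZ}, and nilpotent subgroups of $\Aff(\C)$ are abelian. By Selberg's lemma, $P$ therefore has a normal subgroup $P_0\cong\Z^r$ of finite index. It acts freely, properly and cocompactly on $\Lambda\setminus p$. Fix a compact set $Q$ with $P_0Q=\Lambda\setminus p$.

Lift $P_0$ to linear maps $g_u$, $u\in\Z^r$, acting trivially on $p^1$. For $u\neq0$ the line $p^1$ is attracting for both $g_u$ and $g_u^{-1}$, so all eigenvalues have modulus one. Write the Jordan decomposition as $g_u=k_ue^{N_u}$. The semisimple parts $k_u$ form a bounded group, and the nilpotent maps $N_u$ extend linearly to $u\in\R^r$. All these maps commute and preserve the flag $p$. Hence, as $u\to\infty$ in $\R^r$, the maps $e^{N_u}$ diverge with attracting and repelling flag $p$.

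On $V/p^{d-2}$ the map $N_u$ is $T(u)$ times a fixed non-zero nilpotent, where $T:\R^r\to\C$ is real linear. If $T\ne0$, each $k_u$ is scalar on $V/p^{d-2}$, and we can normalize so that $g_u$ acts on $\C$ as translation by $T(u)$. If $T=0$, then $P_0$ acts by rotations about a common center. The action of $P_0$ on $\C$ is faithful, so $p$ is regular exactly when
\[
M:=\ker T=0.
\]

\begin{lem}\label{l.jordan}
Let $u\neq0$, and let $n(u)$ be the size of the largest Jordan block of $N_u$.
If $T(u)\ne0$, then $N_u^{n(u)-2}$ has kernel $p^{d-2}$ and image $p^2$.
If $T(u)=0$, then $\varrho(e^{sN_u})\asymp1/s$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $n=n(u)$ and complete $N_u$ to an $\mathfrak{sl}_2$-triple. A block of size $m$ contributes the weights $m-1,m-3,\dots,1-m$. The singular values of $e^{sN_u}$ are comparable to $s^j$, where $j$ runs over the weights, and $p^i$ is spanned by the weight vectors of the $i$ highest weights. By divergence, the two highest weights are simple. So there is one block of size $n$, and there are two cases.

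If the second weight is $n-3$, all other blocks have size at most $n-3$. Then $N_u$ is non-zero on $V/p^{d-2}$, and $N_u^{n-2}$ has the stated kernel and image. If the second weight is $n-2$, then $\varrho(e^{sN_u})\asymp1/s$. In this case the two lowest weights differ by one, so $N_u$ vanishes on $V/p^{d-2}$.
\end{proof}

\subsection{The rank of a cusp}
We bound the rank by packing discs in a tangent line.

\begin{lem}\label{l.area}
We have $\sum_{g\in P_0}\varrho(g)^2<\infty$.
\end{lem}

\begin{proof}
Let $|\g'(x)|$ be the norm of the derivative of $\g$ at $x^1\in\P(V)$ in the direction of $\P(x^2)$. It satisfies the chain rule, and equals $\|\g v\wedge\g v'\|/\|\g v\|^2$ for orthonormal $v\in x^1$, $v'\in x^2$. Hence $|g'(x)|\asymp\varrho(g)$ for $g\in P_0$ and $x$ in a compact subset of $\Lambda\setminus p$.

The Hermitian product gives a Euclidean metric on each plane $\Sigma_z\setminus\xi_z(z)$. For $x,y\ne z$ let $\Delta_z(x,y)$ be the distance between $\xi_z(x)$ and $\xi_z(y)$. Let $J(x,z)$ be the norm of the derivative at $x^1$ of the projection $\P(x^2)\to\Sigma_z$. Both functions are continuous, and $J>0$. Since $\g$ acts on these planes by similarities,
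\begin{equation}\label{e.sim}
\Delta_{\g z}(\g x,\g y)=|\g'(x)|\,\frac{J(\g x,\g z)}{J(x,z)}\,\Delta_z(x,y).
\end{equation}

Choose $h\in\G$ with $hp\ne p$. Choose disjoint compact neighborhoods $X$ of $p$ and $Z$ of $h^{-1}p$ such that $p\notin hX$ and the sets $ghX$, $g\in P_0$, are pairwise disjoint. For all but finitely many $g\in P_0$, the element $s=gh$ satisfies
\[
sX\subset X,\qquad s^{-1}Z\subset Z,\qquad |s'|\le1\text{ on }X.
\]
Let $S$ be a finite set of such elements, and fix $z\in Z$. Consider distinct words $w=vsa$ and $\tilde w=v\tilde s\tilde a$ of length $m$ in $S$, where $s\ne\tilde s$ are letters. The triple $(sap,\tilde s\tilde ap,v^{-1}z)$ lies in the compact set $sX\times\tilde sX\times Z$ of distinct triples. By \eqref{e.sim},
\[
\Delta_z(wp,\tilde wp)\ge c\,|v'(sap)|\ge c\,|w'(p)|,
\]
where $c>0$ does not depend on $m$. So the open discs of radius $c|w'(p)|/2$ about the points $\xi_z(wp)$ are disjoint. They lie in a bounded region, hence
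\[
\Big(\sum_{s\in S}\min_X|s'|^2\Big)^m\le\sum_{|w|=m}|w'(p)|^2\le C
\]
for all $m$. Thus $\sum_{s\in S}\min_X|s'|^2\le1$. As $S$ is arbitrary and $\min_X|(gh)'|\asymp\varrho(g)$, the lemma follows.
\end{proof}

\begin{lem}\label{l.rank}
We have $\dim M\le1$ and $r\le2$.
\end{lem}

\begin{proof}
Suppose $M\ne0$. On $M$ the maps $u\mapsto e^{N_u}$ and $u\mapsto\wedge^2e^{N_u}$ are polynomial, say of degrees $m$ and $m'$. Lemma \ref{l.jordan}, applied on a generic line, gives $m'=2m-1$. So $\varrho(e^{N_u})\gtrsim1/|u|$ for large $u$ in an open cone of $M$. A bounded change of $u$ changes $\varrho(e^{N_u})$ by a bounded factor, so Lemma \ref{l.area} gives $\int_M\varrho(e^{N_u})^2\,du<\infty$. Hence $\dim M=1$.

It remains to exclude that $T$ is onto and $\dim M=1$. Fix $x,z\in\Lambda\setminus p$ and $0\ne v\in x^1$. Let $\ell,\ell'$ be linear forms with kernels $z^{d-1}$ and $z^{d-2}+p^1$. The function
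\[
\varphi(u)=\ell'(e^{N_u}v)/\ell(e^{N_u}v)
\]
is defined for large $u$ and tends to $0$ at infinity. Its differential is
\[
d\varphi_u(w)=(\ell\wedge\ell')(e^{N_u}v\wedge e^{N_u}N_wv)/\ell(e^{N_u}v)^2.
\]
Since $e^{-N_u}z^{d-2}\to p^{d-2}$, the form $(\ell\wedge\ell')\circ\wedge^2e^{N_u}$ converges projectively to the determinant on $V/p^{d-2}$. So $d\varphi_u$ is a non-zero complex multiple of $T+o(1)$. For large $u$ it is therefore onto, and its kernel is a line close to $M$. Start at any point of a small ball far out along $M$, and follow this line field outwards. The resulting curve goes to infinity and $\varphi$ is constant on it. So $\varphi$ vanishes on the ball, which contradicts the surjectivity of $d\varphi$.
\end{proof}

\subsection{Proof of Proposition \ref{p.cusp}}
(1) The first claim is Lemma \ref{l.rank}. Suppose $P$ is torsion-free, so that it embeds in $\Aff(\C)$. If $P_0$ consists of rotations, then $P$ fixes their center. If $P_0$ consists of translations, so does $P$, because any other element would be a rotation of finite order. In both cases $P$ is abelian.

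\smallskip
(2) We use a fact about plane curves: \emph{if $\beta$ is a path from $w$ to $w+a$, with $a\in\R\setminus0$, then for each $b\in\R$ the path $\beta+b$ meets $\beta+ja$ for some $j\in\Z$.} Indeed, the closed set $Y=\bigcup_j(\beta+ja)$ separates the two half-planes outside the smallest horizontal strip containing it. The connected set $Y+b$ touches both edges of this strip, so it meets $Y$.

The components of $\Lambda\setminus p$ are open and path connected, so only finitely many meet $Q$. None is compact, so each meets infinitely many translates of $Q$, and thus has infinite stabilizer in $P_0$. We obtain $g\in P_0\setminus1$ and a path $\alpha$ in $\Lambda\setminus p$ from a point $y$ to $gy$. Suppose $M\neq0$. By Lemma \ref{l.rank} there are two cases.

In the first, $r=2$ and $P_0$ acts by translations along one line. By the fact above and the injectivity of $\tau$, for each $g'\in P_0$ the path $g'\alpha$ meets some $g^j\alpha$. By properness $\langle g\rangle$ has finite index in $P_0$, a contradiction.

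In the second, $r=1$ and $P_0$ acts by rotations, say about $0$. As the action on $\Lambda\setminus p$ is free, $\tau$ omits $0$. A lift $\beta=-i\log\tau(\alpha)$ goes from some $w$ to $w+a$, with $a$ real and non-zero. For every $m\in\Z$ the path $\beta+2\pi m$ meets some $\beta+j_ma$, and $|j_m|\to\infty$ as $m\to\infty$. Then $\alpha$ meets $g^{j_m}\alpha$ for all $m$, which contradicts properness.

\smallskip
(3) Now $T$ is injective and $\tau(g_ux)=T(u)+O(1)$ for $x\in Q$, so $\tau$ is proper. Let $n=\max n(u)$. On the open set where $n(u)=n$, Lemma \ref{l.jordan} gives
\[
N_u^{n-2}N_w=\frac{T(w)}{T(u)}N_u^{n-1}\qquad(w\in\R^r).
\]
So the differential of $N_u^{n-1}/T(u)^{n-1}$ vanishes there. We get a polynomial identity $N_u^{n-1}=T(u)^{n-1}A$ with $A\ne0$. Hence $n(u)=n$ for all $u\ne0$, and $\ker A=p^{d-1}$.

For a fixed $u_0\neq0$, the isomorphism $N_{u_0}^{n-2}:V/p^{d-2}\to p^2$ commutes with all $k_u$ and $N_u$. So $k_u$ is scalar on $p^2$, hence trivial there. Moreover, there is a basis $e_1\in p^1$, $e_2$ of $p^2$ with $N_ue_2=(n-1)T(u)e_1$ for all $u$.

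Let $y=g_ux$ with $x\in Q$, and let $v\in x^1$ be a unit vector. Write $N_u^{n-2}v=w_1e_1+w_2e_2$. Then $w_1=O(|u|^{n-2})$, and $|w_2|\asymp|u|^{n-2}$ because $\|N_u^{n-1}v\|\asymp|u|^{n-1}$. Expanding the exponential gives
\[
(n-2)!\,g_uv=(T(u)w_2+w_1)e_1+w_2e_2+O(|u|^{n-3}).
\]
Dividing by the coefficient of $e_1$ yields \eqref{e.exp}.\qed

\section{The foliated limit set}\label{s.foliated}

Let $B(a,b,c,e)$ be the cross-ratio, that is, the image of $e$ under the M\"obius map taking $(a,b,c)$ to $(0,1,\infty)$.

\begin{dfn}[Quasi-M\"obius]
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f$ of a subset of $\CP$ in $\CP$ is \emph{$\eta$-quasi-M\"obius} if $|B(f(q))|\le\eta(|B(q)|)$ for every quadruple $q$ of distinct points.
\end{dfn}

For Anosov groups, the next theorem goes back to \cite{PSW} and \cite{FPV}.

\begin{thm}\label{t.qm}
Suppose that all parabolic points of $\G$ are regular.
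\begin{enumerate}[\rm(1)]
\item If $x_n\ne z_n$ both converge to $w$, then $x_n^1+z_n^1\to w^2$ and $x_n^1+z_n^{d-2}\to w^{d-1}$. In particular, $(z,x)\mapsto\xi_z(x)$ is continuous on $\Lambda\times\Lambda$.
\item There is $\eta$ such that $\xi_{z'}\circ\xi_z^{-1}$ is $\eta$-quasi-M\"obius for all $z,z'\in\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Coordinates at a cusp.} Fix a parabolic point $p$ and keep the notation of \S\ref{s.cusps}. For $z\in Q$ the images of $e_1,e_2$ form a basis of $V/z^{d-2}$. Let $\psi_z(y)$ be the value at $\xi_z(y)$ of the coordinate $[\alpha e_1+\beta e_2]\mapsto\alpha/\beta$. Write any other $z\ne p$ as $g_u\tilde z$ with $\tilde z\in Q$, and put $\psi_z(y)=\psi_{\tilde z}(g_u^{-1}y)+T(u)$. Finally put $\psi_p=\tau$. Each $\psi_z$ is $\xi_z$ followed by a M\"obius map, and $\psi_z(p)=\infty$. By \eqref{e.exp} and the compactness of $Q$, there are $R,C$ such that for $y,z\ne p$
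\begin{equation}\label{e.psi}
|\psi_z(y)-\tau(y)|\le C\qquad\text{if $y=z$ or $|\tau(y)-\tau(z)|\ge R$.}
\end{equation}

\emph{Step 2: Part (1) when $w=p$ and the pairs $(x_n,z_n)$ spread at $p$.} Here $|\tau(x_n)-\tau(z_n)|\to\infty$, so
\[
|\tau(x_n)|^{-2}+|\tau(z_n)|^{-2}=o\big(|\tau(x_n)^{-1}-\tau(z_n)^{-1}|\big).
\]
Together with \eqref{e.exp}, this gives $x_n^1+z_n^1\to p^2$.

For the second limit fix distinct $y,y'\ne p$. By \eqref{e.psi}, the values of $\psi_{z_n}$ at $y,y'$ are bounded, and its values at $x_n,z_n$ tend to $\infty$. So the cross-ratio $B(\xi_{z_n}(y,y',z_n,x_n))$ tends to $\infty$. The points $\xi_{z_n}(y),\xi_{z_n}(y'),\xi_{z_n}(z_n)$ converge to the distinct points $\xi_p(y),\xi_p(y'),\xi_p(p)$. Hence $\xi_{z_n}(x_n)\to\xi_p(p)$, as required.

\emph{Step 3: Part (1) in general.} It suffices to prove convergence along a subsequence. Fix $y\ne w$, apply Lemma \ref{l.triples} to $(x_n,z_n,y)$, and write $(x_n',z_n',y_n')$ for the image under $\g_n^{-1}$. We may assume that it converges to some $(x',z',y')$. If $\g_n$ is constant, we are in case (b) and $x'=z'=p$, so Step 2 applies. Otherwise we may assume that $\g_n$ diverges with attracting flag $a$ and repelling flag $b$.

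In case (a), one of $x',z'$ differs from $b$. In case (b), one of them equals $p\ne b$. Either way $a=w$. Since $y\ne a$, it follows that $y'=b$.

In case (a), the subspaces $x_n'^1+z_n'^1$ and $x_n'^1+z_n'^{d-2}$ converge to subspaces transverse to $b$, by \eqref{e.hyp}. In case (b), $y'\ne p$ forces $x'=z'=p$. By Step 2 the same subspaces converge to $p^2$ and $p^{d-1}$, which are again transverse to $b$. Applying $\g_n$ proves (1).

\emph{Step 4: Part (2).} By (1), the function $(z,y)\mapsto\psi_z(y)$ is continuous and finite on $Q\times(\Lambda\setminus p)$. So, after increasing $C$, the bound \eqref{e.psi} holds for all $y,z\neq p$.

For a triple $t$ and a fourth point $e$, put $B_z(t,e)=B(\xi_z(t),\xi_z(e))$. It suffices to show the following for all sequences $t_n,e_n,z_n,z_n'$: if $B_{z_n}(t_n,e_n)$ and $B_{z_n'}(t_n,e_n)$ converge in $\CP$ and one limit is $0$ or $\infty$, then the limits are equal. Indeed, $\sup\{|B_{z'}(t,e)|:|B_z(t,e)|\le s\}$ is then finite and tends to $0$ with $s$.

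By invariance and Lemma \ref{l.triples}, we may assume that $t_n$ converges to a triple $t$ of distinct points, or spreads at some $p$. In the first case, let $e_n\to e$. By (1), each limit is $0$ exactly when $e$ is the first entry of $t$, and $\infty$ exactly when $e$ is the third.

In the second case, let $\mu_n$ be the M\"obius map taking $\tau(t_n)$ to $(0,1,\infty)$. The least distance $s_n$ between two points of $\tau(t_n)$ tends to $\infty$. The center of the ideal triangle $\tau(t_n)$ has height $\asymp s_n$ in the upper half-space, so $\mu_n$ is $O(1/s_n)$-Lipschitz from the Euclidean to the spherical metric. By \eqref{e.psi}, both $\mu_n\psi_{z_n}$ and $\mu_n\psi_{z_n'}$ are at uniform distance $o(1)$ from $\mu_n\tau$. Hence both limits equal $\lim\mu_n\tau(e_n)$.
\end{proof}

\section{Quasi-conformal extension of isotopies}\label{s.ext}

Let $E\subsetneq\CP$ be a locally connected continuum with more than one point. Each component $U$ of $\CP\setminus E$ is a disc whose Riemann map extends continuously to $\overline\D$. This identifies the circle of prime ends of $U$ with $\partial\D$, see \cite[Chapter 2]{Pom}. A \emph{crosscut} of $U$ will mean a path, not necessarily simple, that joins two prime ends through $U$.

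Let $f_t:E\to\CP$, $t\in[0,1]$, be an isotopy starting at the inclusion, and let $f=f_1$. Oversteegen--Tymchatyn \cite{OT} proved that an isotopy of a continuum in the plane extends to an isotopy of the plane. After subdividing $[0,1]$, this gives an isotopy $F_t$ of $\CP$ that starts at the identity and extends $f_t$. The map $F_1$ sends each $U$ to a component $U'$ of $\CP\setminus f(E)$, and induces a homeomorphism $\phi_U$ between their circles of prime ends.

\begin{lem}\label{l.unique}
All orientation preserving homeomorphisms of $\CP$ that extend $f$ induce the same $U'$ and the same $\phi_U$.
\end{lem}

\begin{proof}
Let $F$ preserve orientation and fix $E$ pointwise. By Alexander duality it acts trivially on $\tilde H_0(\CP\setminus E;\Z)$, so it preserves each $U$. Let $h:\overline\D\to\overline U$ be a Riemann map, and let $\phi$ be the map induced by $F$ on $\partial\D$, so that $h\phi=h$. Suppose $\phi(s)\ne s$. As $h$ is not constant on any arc, there is $s'$ close to $s$ with $h(s')\ne h(s)$. Since $\phi$ preserves orientation, the chords $[s,\phi(s)]$ and $[s',\phi(s')]$ cross. Their images under $h$ are Jordan curves that meet only once, transversally. This is impossible in the sphere.
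\end{proof}

\begin{thm}\label{t.ext}
Suppose that every $f_t$ is $\eta$-quasi-M\"obius.
\begin{enumerate}[\rm(1)]
\item Each $\phi_U$ is quasi-symmetric, with constant depending only on $\eta$.
\item Suppose that for each $U$ we are given a $K_0$-quasi-conformal homeomorphism $G_U:U\to U'$ with boundary values $\phi_U$. Then $f$ and the maps $G_U$ together form a quasi-conformal homeomorphism $G$ of $\CP$, with constant depending only on $\eta$ and $K_0$.
\end{enumerate}
In particular, by the Beurling--Ahlfors extension, $f$ extends to a $K(\eta)$-quasi-conformal homeomorphism of $\CP$.
\end{thm}

Step 1 below is a scale invariant form of the control on small crosscuts used in \cite{OT}. Part (2) plays the role that \cite[Proposition 5.1]{Bonk} plays in \cite{FPV}.

\begin{proof}
We use standard facts about quasi-conformal maps from \cite{LV}. Constants depend only on $\eta$, and in Step 3 on $K_0$.

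Composing with M\"obius maps, we assume that $\infty\in E$ and $f_t(\infty)=\infty$. Then $|x-a|\le s|y-a|$ implies $|f_tx-f_ta|\le\eta(s)|f_ty-f_ta|$. For $a\in E\cap\C$ and $r>0$, let
\[
L(a,r)=\sup\{|f(x)-f(a)|:x\in E,\ |x-a|\le r\}.
\]
As $E$ is connected, it has a point $y$ with $|y-a|=r$. Composing with similarities, we can arrange that $a=0$, that $y=1$, and that all $f_t$ fix $0$ and $1$. We call this \emph{normalizing at $(a,r)$}. Afterwards $L(a,r)\asymp1$, and the maps $f_t^{\pm1}$ are bounded and equicontinuous on bounded sets, with bounds depending only on $\eta$.

We also need two consequences of Beurling's estimate for harmonic measure \cite[Chapter III]{GM}. Let $q\in U$, and cut the circle of prime ends into consecutive arcs $A_1,\dots,A_4$, each of harmonic measure at least $\epsilon$ from $q$. With $C=C(\epsilon)$:
\begin{enumerate}[(i)]
\item some crosscut from $A_1$ to $A_3$ lies in the disc $D(q,C\dist(q,E))$;
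\item every crosscut $c$ from $A_1$ to $A_3$ lies in $D(q,C\diam c)$, and hence $\dist(q,E)\le C\diam c$.
\end{enumerate}
For (i), Brownian motion from $q$ leaves this disc before hitting $E$ with probability less than $\epsilon$, if $C$ is large. For (ii), $c$ separates $q$ from $A_2$ or $A_4$, so Brownian motion hits $c$ before $E$ with probability at least $\epsilon$. This probability is $O((\diam c/|q-b|)^{1/2})$, where $b$ is an endpoint of $c$.

\smallskip
\emph{Step 1: If a crosscut $c$ of $U$ lies in $\overline D(a,r)$, with $a\in E$, then the corresponding prime ends of $U'$ are joined by a crosscut in $\overline D(f(a),CL(a,r))$.}

Normalize at $(a,r)$ and let $R_1=\eta(1)+1$. Choose $R>1$ so large that, for $E_\infty=\{x\in E:|x|\ge R\}$, all sets $f_t(E_\infty)$ miss $\overline D(0,R_1)$. Choose $R_2>\max(R_1,\eta(R))$. The circle $S=\partial D(0,R_2)$ meets $f(E)$, and does so only in points of $f(E_\infty)$.

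Close up $F_t(c)$ by the segment between its endpoints, which lies in $D(0,R_1)$. This gives a loop $\ell_t$ in $W_t=\CP\setminus f_t(E_\infty)$. The loops $F_t^{-1}\ell_t$ form a homotopy in $W_0$, and $\ell_0$ lies in $\overline D(0,1)\subset W_0$. So $\ell_1$ is null-homotopic in $W_1$. Perturb $F_1(c)$ within $U'$, away from its ends, so that it crosses $S$ finitely many times, transversally.

Lift $\ell_1$ to a loop in the universal cover of its component of $W_1$, which is a plane. Both ends of the lift of $F_1(c)$ lie in one component $O$ of the preimage of $D(0,R_2)\cap W_1$. Each component of the preimage of $S\cap W_1$ is a properly embedded line, so it separates the plane. If the lifted path leaves $O$ through such a line, then it must come back, and it re-enters $O$ at its last crossing of the same line. Replace each such excursion by an arc of that line, and project.

The new path lies in $\overline D(0,R_2)$ and agrees with $F_1(c)$ near its ends. It consists of pieces of $F_1(c)$ and of $S\cap W_1$, so its interior avoids $f(E)$. This proves Step 1. The reversed isotopy $f_{1-t}f^{-1}$ gives the same statement for $f^{-1}$.

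\smallskip
\emph{Step 2: Proof of (1).} Let $q\in U$, let $a$ be a nearest point of $E$, and normalize at $(a,|q-a|)$. Let $A_1,\dots,A_4$ be consecutive arcs of harmonic measure $1/4$ from $q$, and let $A_i'=\phi_U(A_i)$. By (i) and Step 1, there are crosscuts $c_1'$ from $A_1'$ to $A_3'$ and $c_2'$ from $A_2'$ to $A_4'$ inside a disc $D(0,C_1)$.

Let $c'$ be any crosscut from $A_1'$ to $A_3'$. It meets $c_2'$. If its diameter is small, then Step 1 for $f^{-1}$ and the equicontinuity of $f^{-1}$ give a crosscut of small diameter from $A_1$ to $A_3$. This contradicts (ii). So there is $\delta=\delta(\eta)>0$ with
\begin{equation}\label{e.low}
\diam c'\ge\delta\qquad\text{for every crosscut $c'$ from $A_1'$ to $A_3'$.}
\end{equation}
Every such crosscut therefore has length at least $\delta/2$ in $D(0,C_1+\delta)$. So the modulus of this family of curves is at most $4\pi(C_1+\delta)^2/\delta^2$. The same holds for the family joining $A_2'$ to $A_4'$, whose modulus is the reciprocal. Every quadrilateral of modulus one in $U$ arises from some $q$ in this way, so $\phi_U$ is uniformly quasi-symmetric.

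\smallskip
\emph{Step 3: Proof of (2).} As $G_U$ is $K_0$-quasi-conformal, the arcs $A_i'$ have harmonic measure at least $\epsilon(K_0)$ from $G(q)$. Applying (ii) to $c_1'$ bounds $|G(q)|$ from above. Combining (i) with \eqref{e.low} bounds $\dist(G(q),f(E))$ from below. Without the normalization, this says
\begin{equation}\label{e.whitney}
\dist(G(q),f(E))\asymp|G(q)-f(a)|\asymp L(a,|q-a|).
\end{equation}
We claim that
\begin{equation}\label{e.metric}
|G(q)-f(x)|\asymp L(x,|q-x|)\qquad\text{for all $x\in E\cap\C$ and $q\in\C\setminus x$.}
\end{equation}
Normalize at $(x,|q-x|)$. For $q\in E$ the claim is clear. Otherwise let $a$ be a nearest point of $E$ to $q$, and let $r=|q-a|\le1$. The upper bound follows from \eqref{e.whitney}, since $|a|\le2$. If $r$ is below a small constant $r_0$, then $|a|\ge1/2$, so $|f(a)|\gtrsim1$, while $|G(q)-f(a)|$ is small. If $r\ge r_0$, then $|G(q)|\ge\dist(G(q),f(E))\gtrsim L(a,r_0)\gtrsim1$. This proves \eqref{e.metric}.

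By \eqref{e.metric}, the bijection $G$ is continuous on $E$, including at $\infty$, so it is a homeomorphism. Its circular dilatation is uniformly bounded on $E\cap\C$ by \eqref{e.metric}, and off $E$ because the maps $G_U$ are $K_0$-quasi-conformal. By the metric definition of quasi-conformality, $G$ is quasi-conformal with a uniform constant.
\end{proof}

\section{Groups admitting hypertransverse representations}

We now prove Theorems \ref{t.B}, \ref{t.A} and \ref{t.C}, in this order. We use two results on group actions.

\begin{thm}[Sullivan \cite{Sul}, Tukia \cite{Tuk}]\label{t.sul}
A group of $K$-quasi-conformal homeomorphisms of $\CP$ is conjugate into $\PSL(2,\C)$ by a quasi-conformal map.
\end{thm}

\begin{thm}[Markovic {\cite[Theorem 1.1]{Mar}}]\label{t.mar}
A discrete group of $K$-quasi-symmetric homeomorphisms of the circle is conjugate into the M\"obius group of $\D$ by a $K'$-quasi-symmetric map, where $K'$ depends only on $K$.
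\end{thm}

\subsection{Proof of Theorem \ref{t.B}}
All parabolic points are regular by Proposition \ref{p.cusp}, so Theorem \ref{t.qm} applies. Identify each $\Sigma_z$ with $\CP$ by sending the images of three fixed points of $\Lambda$ to $0,1,\infty$. Fix $z_0\in\Lambda$ and let $E=\xi_{z_0}(\Lambda)$, which is a locally connected continuum.

For any $z$, a path from $z_0$ to $z$ in $\Lambda$ gives an isotopy from the inclusion of $E$ to $\xi_z\xi_{z_0}^{-1}$, through $\eta$-quasi-M\"obius embeddings. The group $\G$ acts on $E$ by
\[
\g_E=\xi_{z_0}\circ\g\circ\xi_{z_0}^{-1}=(\text{a M\"obius map})\circ\xi_{\g^{-1}z_0}\circ\xi_{z_0}^{-1}.
\]
Since $\PSL(2,\C)$ is connected, each $\g_E$ is also the endpoint of such an isotopy. We claim that this action extends to a uniformly quasi-conformal action on $\CP$. If $E=\CP$ there is nothing to prove, since the maps $\g_E$ preserve orientation and are uniformly quasi-M\"obius.

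Suppose $E\ne\CP$. By Lemma \ref{l.unique}, $\G$ acts on the set of components of $\CP\setminus E$ and on the disjoint union of their circles of prime ends. By Theorem \ref{t.ext}(1), the maps $\phi_{\g,U}$ between these circles are uniformly quasi-symmetric.

Choose one component $U$ in each orbit. Its stabilizer acts discretely on the prime ends, because a sequence of distinct elements of $\G$ cannot converge to the identity on $\partial U$. By Theorem \ref{t.mar} and the Beurling--Ahlfors extension, there is a uniformly quasi-conformal map $h_U:U\to\D$ whose boundary values conjugate this action to a M\"obius action. For each other component $W$ in the orbit, choose $\g_W$ with $\g_WW=U$. Let $h_W:W\to\D$ be a uniformly quasi-conformal extension of $\phi_{\g_W,W}$, followed by $h_U$.

For all $\g$ and $W$, the map $h_{\g W}\phi_{\g,W}h_W^{-1}$ of $\partial\D$ is then the restriction of a M\"obius map $m_{\g,W}$ of $\D$. Define
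\[
\hat\g=\g_E\ \text{ on }E,\qquad\hat\g=h_{\g W}^{-1}\circ m_{\g,W}\circ h_W\ \text{ on }W.
\]
This is an action, because the maps $m_{\g,W}$ are determined by their boundary values. By Theorem \ref{t.ext}(2), the maps $\hat\g$ are uniformly quasi-conformal homeomorphisms of $\CP$. The claim follows.

By Theorem \ref{t.sul} there is a quasi-conformal map $H$ such that $\kappa(\g)=H\hat\g H^{-1}$ is M\"obius for all $\g$. Put $\zeta=H\xi_{z_0}$. Since $\G$ acts on $\Lambda$ as a minimal convergence group, $\kappa$ has finite kernel and discrete image, with limit set $\zeta(\Lambda)$. Every limit point is conical or bounded parabolic, so $\kappa(\G)$ is geometrically finite \cite{BM}. Moreover $\kappa$ matches the parabolic elements, as these are the elements of infinite order with one fixed limit point.

Finally, $\xi_z\xi_{z_0}^{-1}$ has a uniformly quasi-conformal extension $G_z$, by Theorem \ref{t.ext} or, if $E=\CP$, directly. We take $f_z=G_zH^{-1}$.\qed

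\subsection{Proof of Theorem \ref{t.A}}
By Bowditch \cite[\S10]{Bow}, a torsion-free relatively hyperbolic group splits as
\[
\G=H_1*\dots*H_m*F,
\]
where $F$ is free of finite rank and every parabolic subgroup is conjugate into some $H_i$. Each $H_i$ is either a maximal parabolic subgroup, or acts geometrically finitely on a connected limit set $\Lambda_i\subset\Lambda$.

A parabolic factor is $\Z$ or $\Z^2$ by Proposition \ref{p.cusp}, and we realize it as a discrete group of translations of $\C$. Any other $H_i$ is hypertransverse, so Theorem \ref{t.B} realizes it as a geometrically finite Kleinian group with the same parabolic elements. We realize $F$ as a Schottky group.

If some $\Lambda_i$ is a sphere, then $\Lambda=\Lambda_i$. Indeed, for $z\in\Lambda\setminus\Lambda_i$ the map $\xi_z$ would embed $\Lambda_i$ in the plane $\Sigma_z\setminus\xi_z(z)$. In this case Theorem \ref{t.B} applies to $\G$ itself.

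Otherwise every factor has a non-empty domain of discontinuity. In each of these choose a round disc that is disjoint from its other translates. Conjugate the factors so that the complements of these discs have disjoint closures. By the Klein--Maskit combination theorem \cite[VII.C]{Mas}, the factors generate a geometrically finite group isomorphic to their free product, and all its parabolic elements are conjugate into the factors. This proves the first statement.

A hyperconvex representation of a torsion-free group is faithful, and its image has no parabolic elements. The resulting Kleinian group is therefore convex-cocompact. Conversely, the irreducible representation $\PSL(2,\C)\to\PSL(d,\C)$ restricts to a hyperconvex representation of any convex-cocompact group. The elementary groups $1$ and $\Z$ are obviously Kleinian.\qed

\subsection{Proof of Theorem \ref{t.C}}\label{ss.examples}
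Let $d=5$, so that our flags are complete. Call a family of sets of flags \emph{generic} if flags from two different sets are always transverse, and flags from three different sets always satisfy \eqref{e.hyp}.

\smallskip
\emph{Step 1: Finite groups with a generic orbit.} Let $q\ge7$ be prime. Let $(s,t)\in F=(\Z/q)^2$ act on $\C^5$ diagonally, with eigenvalues $e^{2\pi i(sl+tl^2)/q}$ for $0\le l\le4$. The eigenvalues of a non-trivial element have multiplicity at most two. So, for $f\ne1$ and generic $v_1,v_2$, the vectors $v_1,v_2,fv_1,fv_2$ are independent.

If $f,f'$ are distinct and non-trivial, the matrices $1,f,f'$ are linearly independent. To see this, suppose $\alpha+\beta f+\beta'f'=0$. Then $|\alpha+\beta\lambda|=|\beta'|$ for at least three numbers $\lambda$ of modulus one, so $\alpha\beta=0$. A non-trivial relation would then make $f^{-1}f'$ or $f'$ scalar, which they are not. So $v_1,v_2,fv_1,f'v_1$ are also independent for generic $v_1,v_2$. Now take $b^1=\langle v_1\rangle$, $b^2=\langle v_1,v_2\rangle$, and generic $b^3\subset b^4$ containing $b^2$. The singletons $\{fb\}$, $f\in F$, form a generic family.

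Choose primes $7\le q_1<q_2<\cdots$, and let $F_j$ and $b_j$ be the corresponding groups and flags.

\smallskip
\emph{Step 2: Ping-pong sets.} Let $a_1,a_2,\dots$ be distinct osculating flags of a rational normal curve, converging to another such flag $w$. These flags form a generic family. As $l,m\to\infty$ with $l\ne m$, we have $a_l^1+a_m^1\to w^2$ and $a_l^1+a_m^3\to w^4$. So, by compactness, genericity persists when $a_1,a_2,\dots$ are replaced, one at a time, by small closed balls $U_j$ around them. We take the radii to tend to zero. Thus $\{w\},U_1,U_2,\dots$ is a generic family. The set $Y_j=\{w\}\cup\bigcup_{i\ne j}U_i$ is compact and transverse to $a_j$.

Let $h_j$ have eigenvalues of distinct moduli and repelling flag $b_j$. Let $\beta_j$ take its attracting flag to $a_j$, and put $c_j=\beta_jh_j^n$. As $n\to\infty$, the map $c_j^{-1}$ contracts $Y_j$ to $b_j$, and $c_j$ contracts a neighborhood of each $fb_j$, $f\ne1$, to $a_j$. So for large $n$ the group $G_j=c_jF_jc_j^{-1}$ has two properties. First, the sets $sY_j$, $s\in G_j$, form a generic family. Second, every $s\in G_j\setminus1$ maps $Y_j$ into $U_j$, and is $2^{-j}$-Lipschitz on each $U_i$ with $i\ne j$.

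\smallskip
\emph{Step 3: The groups.} By ping-pong, the $G_j$ generate their free product $\G_2$. A reduced word with letters in $G_{j_1},\dots,G_{j_m}$ shrinks $U_1$ or $U_2$ by the factor $2^{-(j_1+\dots+j_m)}$. So every sequence of distinct elements diverges. Each limit flag is coded by a reduced word: it is either $\g w$ for a finite word $\g$, or the limit of the nested sets $s_1\cdots s_mU_{j_{m+1}}$ for an infinite word. A flag whose word begins with $s\in G_j$ lies in $sY_j\subset U_j$.

Given three distinct limit flags, cancel the longest prefix shared by two of their words. The first letters become pairwise distinct, where one word may be empty. If no two of these letters belong to the same factor, the flags lie in three different sets among $\{w\},U_1,U_2,\dots$. If two belong to $G_j$, the flags lie in three different sets $sY_j$. Both families are generic, so $\G_2$ is hypertransverse.

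Let $\G_1=G_1*G_2$. Its limit flags have infinite words. Cancelling longer and longer prefixes of such a word sends its flag into one of $U_1,U_2$, and eventually sends any other limit flag into the other. So all limit points are conical and $\G_1$ is Anosov. As a free product, it has no non-trivial finite normal subgroup. It is not Kleinian, because finite abelian subgroups of odd order of $\PSL(2,\C)$ are cyclic.

A finite index subgroup of $\G_2$ contains $G_j$ for all large $j$. When $q_j$ is large, a copy of $(\Z/q_j)^2$ survives in the quotient by a given finite normal subgroup and, by Sylow's theorem, lifts to an extension by a given finite group. So $\G_2$ is not virtually isomorphic to a Kleinian group.\qed

\section{Hausdorff dimension of limit sets}

Let $\delta$ be the critical exponent of the series $\sum_{\g\in\G}\varrho(\g)^s$. We use two results of Canary--Zhang--Zimmer. The conical part of the projective limit set $\Lambda^1$ of a hypertransverse group has Hausdorff dimension $\delta$ \cite[Theorem 1.5]{CZZ1}. For a relatively Anosov group with $\delta<\infty$, the series diverges at $s=\delta$ \cite[Theorem 1.1]{CZZ2}. There are only countably many parabolic points, so $\Hff(\Lambda^1)=\delta$. To prove $\Hff(\Lambda^1)<2$, it therefore suffices to show convergence at $s=2$.

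\begin{prop}\label{p.sum}
If all parabolic points are regular and $\Lambda$ is not a sphere, then $\sum_{\g\in\G}\varrho(\g)^2<\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{t.qm}, the set $\Omega=\mathcal B\setminus\bigcup_z\xi_z(\Lambda)$ is open, and it meets every fiber. We first show that $\G$ acts properly on $\Omega$. Let $\g_n$ diverge with attracting flag $a$ and repelling flag $b$. Let $\omega_n\in\Sigma_{z_n}$, and suppose $\omega_n\to\omega\in\Sigma_z$ and $\g_n\omega_n\to\omega'\in\Sigma_{z'}$. For every $x\ne b$, the M\"obius maps $\g_n:\Sigma_{z_n}\to\Sigma_{\g_nz_n}$ send $\xi_{z_n}(x)$ to points converging to $\xi_{z'}(a)$. So they diverge with attracting point $\xi_{z'}(a)$, and likewise with repelling point $\xi_z(b)$. Hence $\omega=\xi_z(b)$ or $\omega'=\xi_{z'}(a)$, which proves properness.

Give each $\Sigma_z$ its spherical metric. As $\Lambda$ is compact, there is a compact set $\mathcal D\subset\Omega$ whose fibers $\mathcal D_z$ all have area at least some $c>0$. By properness, the translates of $\mathcal D$ overlap with bounded multiplicity. Thus for each $z$
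\[
\sum_{\g\in\G}{\rm area}(\g\mathcal D_{\g^{-1}z})<\infty.
\]

Let $s_1\ge s_2$ be the singular values of $\g:V/(\g^{-1}z)^{d-2}\to V/z^{d-2}$. The induced M\"obius map has derivative at least $s_2/s_1$ everywhere, so $\sum_\g(s_2/s_1)^2<\infty$. The dual linear map is the restriction of $\g^*$ to the annihilator of $z^{d-2}$. Hence $s_1\le\sigma_1(\g)$. Also $s_1s_2\asymp\sigma_1(\g)\sigma_2(\g)$ along any sequence whose attracting flag differs from $z$. Fix two distinct points $z_1,z_2\in\Lambda$. By compactness, for every $\g$ we have $s_2/s_1\gtrsim\varrho(\g)$ at one of them, with a uniform constant. Adding the two sums proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.D}]
By Proposition \ref{p.sum} we may assume that $\Lambda$ is a sphere. The group $\kappa(\G)$ of Theorem \ref{t.B} is then geometrically finite with limit set $\CP$, so it is a lattice.

As in \cite{CZZ3}, the complex structure comes from the tangent planes. For each $z$, the map $\xi_z$ is a homeomorphism onto $\Sigma_z$. On $\Sigma_z\setminus\xi_z(z)$ its inverse gives a section $\xi_z(x)\mapsto x^1$ of the linear projection from $z^{d-2}$. By Theorem \ref{t.qm}(1), the secant lines of this section at $w^1$ converge to the complex line $\P(w^2)$, which is disjoint from $\P(z^{d-2})$. So the section is complex differentiable at every point, hence holomorphic. Therefore $\Lambda^1$ is a smooth compact complex curve of genus zero.
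\end{proof}

\end{document}
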